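\documentclass[11pt]{amsart}
\usepackage{amssymb,esint}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\na{\nabla}
\newcommand\p{\partial}
\newcommand\e{\varepsilon}
\newcommand\B{\mathcal B}
\newcommand\Om{\Omega}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Capa}{cap}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Optimal regularity for variational solutions]{Optimal regularity for variational solutions of two phase problems for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study continuous functions that are $p$-harmonic off their zero set and satisfy the weak energy identity of the two phase Bernoulli problem. In the plane we prove that all of them are locally Lipschitz when $1<p\le2$, and that for $p>2$ isolated zeros are the only obstruction. In every dimension and for every $p>1$ we prove a universal Lipschitz estimate for the solutions that are H\"older continuous with exponent close to one. For $p>2$ some hypothesis of this kind is necessary.
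\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A critical point of a Bernoulli functional need not minimize anything, and it is not known beforehand to satisfy a pointwise free boundary condition. All the information on the free boundary is contained in one integral identity. For the Laplacian this identity produces the monotonicity formulas of Almgren and Weiss. For the $p$-Laplacian $\Delta_pu=\Div(|\na u|^{p-2}\na u)$ no such formulas are available. Karakhanyan \cite{K} asked whether the variational solutions of the nonlinear two phase problem nevertheless have the optimal, that is Lipschitz, regularity. This paper is devoted to that question.

Let $n\ge2$, $1<p<\infty$, and $T(\xi)=p|\xi|^{p-2}\xi\otimes\xi-|\xi|^pI$.

\begin{defn}\label{def}
A function $u\in C(D)\cap W^{1,p}_{loc}(D)$ is a variational solution in the open set $D\subset\R^n$, with bound $m\ge 0$, if $\Delta_pu=0$ in $\{u\ne0\}$ and there is a measurable $\B:D\to[0,m]$, locally constant in $\{u\neq0\}$, for which the weak energy identity holds:
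\begin{equation}\label{WE}
\int T(\na u):\na X=\int\B\,\Div X\qquad\text{for all }X\in C^1_0(D,\R^n).
\end{equation}
\end{defn}

For $\B=\lambda_+\chi_{\{u>0\}}+\lambda_-\chi_{\{u<0\}}$, \eqref{WE} says that $\int|\na u|^p+\B$ is stationary under domain variations. The class also contains the locally uniform limits of the singular perturbation problem of combustion theory, $\Delta_pu^\e=\e^{-1}\beta(u^\e/\e)$ with $0\le\beta\in C_0^\infty(0,1)$; see \cite[Sections 2 and 3]{K}.

\subsection{Known results}
Two phase minimizers are Lipschitz. This is due to Alt, Caffarelli and Friedman \cite{ACF} for $p=2$, and to Dipierro and Karakhanyan \cite{DK} for general $p$. Viscosity solutions of nonlinear two phase problems were treated by De Silva and Savin \cite{DS} and by Ferrari and Lederman \cite{FL}, and fully nonlinear singular perturbations by Nascimento, Sobral and Teixeira \cite{NST}. These results do not apply to variational solutions, which may violate the Bernoulli condition: $c|x_1|$ is one for every $c>0$.

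For $p=2$, variational solutions were studied by Weiss \cite{W} and by Kriventsov and Weiss \cite{KW}, whose definition includes Lipschitz continuity. De Philippis, Hirsch and Nahon \cite{DHN} proved Lipschitz regularity for $p=n=2$ and $\B=\chi_{\{u\ne0\}}$, from \eqref{WE} alone. Restrepo \cite{R} used a frequency function to show that for $p=2$ the H\"older continuous solutions are $\sqrt{\log}$-Lipschitz, and Lipschitz in the one phase case. For a related theory of planar mappings see \cite{IKO}.

For $p\neq2$ the only result we know is that of \cite{K}. There Lipschitz continuity is derived from an a priori BMO estimate for $\na u$. The theorem is stated for limits of the singular perturbation problem, and an extension to variational and weak solutions is indicated.

\subsection{Heuristic discussion}
Two examples show how the case $p\ne2$ differs from the linear one. If $p>2$, then
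\begin{equation}\label{ex}
u(x)=(x_1^2+x_2^2)^{\frac{p-2}{2(p-1)}}
\end{equation}
is a variational solution in $\R^n$, with $\B=m\chi_{\{u>0\}}$ and any $m$, which is not Lipschitz. Indeed $T(\na u)$ is locally integrable and divergence free off the axis. On the cylinder of radius $r$, with normal $\nu$, we have $T\nu=cr^{-p/(p-1)}\nu$, while $\int X\cdot\nu=O(r^2)$. So the boundary term vanishes as $r\to0$. If $p<2=n$, the same computation shows that the discontinuous function $|\arg z|$ satisfies \eqref{WE} with $\B=0$. Thus the identity alone is not enough, and one must also use the equation in $\{u\neq0\}$.

In the plane, \eqref{WE} is a Beltrami equation for a map $f$ with $|f_z|=p|\na u|^p$. This map is only in $W^{1,1}$, below the exponent from which the regularity theory \cite{AIS,PV} starts. We test the equation against quasiconformal maps whose ellipses are aligned with the level curves of $u$. For $p<2$, each closed level curve causes a loss of integrability of $\na u$, which the Gauss--Bonnet formula computes exactly. The same curve causes a gain for the test map, by the isoperimetric inequality. Holomorphic interpolation shows that the gain exceeds the loss.

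A second argument, valid in all dimensions, passes from almost Lipschitz to Lipschitz. At a place where the slope of $|u|$ is large and almost maximal, $|u|$ is close to a multiple of $|x\cdot e|$. We show that this closeness persists at all \emph{larger} scales, up to the size of the domain. Hence the slope is controlled by $\sup|u|$. The role of the Hopf lemma is played by an equation in double divergence form which follows from \eqref{WE}.

\subsection{Main results}

\begin{thm}\label{thm-A}
For every $n\ge2$ and $1<p<\infty$ there are $\alpha_0\in(0,1)$ and $C>0$, depending only on $n$ and $p$, with the following property. If $u\in C^{\alpha_0}_{loc}(B_1)$ is a variational solution in $B_1$ with bound $m$, then $u$ is locally Lipschitz and
\begin{equation}\label{Lip}
\|\na u\|_{L^\infty(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+m^{1/p}\big).
\end{equation}
\end{thm}

The H\"older norm does not enter \eqref{Lip}. A function with gradient in BMO belongs to $C^\alpha_{loc}$ for all $\alpha<1$, so our hypothesis is weaker than the one in \cite{K}. In the plane we have a complete answer.

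\begin{thm}\label{thm-B}
Let $u$ be a variational solution in an open set $D\subset\R^2$.
\begin{itemize}
\item[(i)] If $1<p\le2$, then $u$ is locally Lipschitz.
\item[(ii)] If $p>2$, then $u\in C^{\frac{p-2}{p-1}}_{loc}(D)$, and $u$ is locally Lipschitz if and only if it has no isolated zeros.
\end{itemize}
\end{thm}

By \eqref{ex}, all planar variational solutions are Lipschitz exactly when $p\le2$. Theorem \ref{thm-A} also gives compactness and a Liouville theorem.

\begin{cor}\label{cor}
Let $n\ge2$ and $1<p<\infty$.
\begin{itemize}
\item[(i)] The locally Lipschitz variational solutions in $D$ with bound $m$ and $|u|\le1$ form a compact subset of $C_{loc}(D)\cap W^{1,p}_{loc}(D)$.
\item[(ii)] If $u$ is a locally Lipschitz variational solution in $\R^n$ with $\B=0$ and $|u|\le C(1+|x|)$, then $|u|$ is the modulus of an affine function.
\end{itemize}
\end{cor}

We do not know whether the H\"older hypothesis can be dropped when $n\ge3$ and $1<p<2$.

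Section \ref{sec:tools} collects the basic estimates. Sections \ref{sec:max} and \ref{sec:dyadic} treat solutions with almost maximal slope, and Section \ref{sec:A} contains the proofs of Theorem \ref{thm-A} and Corollary \ref{cor}. In Section \ref{sec:belt} we derive an integrability criterion in the plane. It is verified for $p>2$ in Section \ref{sec:big} and for $p<2$ in Section \ref{sec:small}. Theorem \ref{thm-B} is proved in Section \ref{sec:B}.

\section*{Notation}
If $u$ is a variational solution then so is $w=|u|$, and $|\na w|=|\na u|$ a.e. From now on a \emph{solution} is a nonnegative variational solution. We put
\[
Z=\{w=0\},\qquad\Om=\{w>0\},\qquad q=p-1,\qquad S=|\na w|^{p-2}\na w.
\]
We write $x=(x',x_n)$ and $L=\Delta_{x'}+q\,\p_{nn}$. The function $w(x_0+rx)/A$ is a solution with bound $m(r/A)^p$. We pass to subsequences without relabelling.

\section{Preliminaries and tools: Energy estimates and compactness}\label{sec:tools}

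We use the interior $C^{1,\gamma}$ estimate, the Harnack inequality and the strong maximum principle for $p$-harmonic functions. Where its gradient does not vanish such a function is smooth, and its derivatives solve the linearized equation. The linearization at $\pm x_n$ is $L$. The following is a standard consequence. If $v$ is $p$-harmonic, $\ell$ is affine with $\frac12\le|\na\ell|\le2$, and $\delta$ is small, then
\begin{equation}\label{close}
|v-\ell|\le\delta r\ \text{ in }B_r\quad\Longrightarrow\quad|\na v-\na\ell|+r|D^2v|\le C\delta\ \text{ in }B_{r/2}.
\end{equation}

\begin{lem}\label{lem:comp}
If $w$ is a solution, then $\mu=\Delta_pw$ is a nonnegative Radon measure carried by $Z$. For $0\le\eta\in C^1_0(D)$ and $s>0$,
\begin{equation}\label{outer}
\int\eta|\na w|^p=-\int w\,S\cdot\na\eta,\qquad\int_{\{w<s\}}\eta|\na w|^p\le s\int|\na w|^{q}|\na\eta|.
\end{equation}
If solutions $w_k$ with bounds $m_k\to m$ converge locally uniformly, then they converge in $W^{1,p}_{loc}$ and the limit is a solution with bound $m$.
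\end{lem}

\begin{proof}
Let $f(t)=t$ or $f(t)=\min(t,s)$. Test the equation with $f((w-\delta)^+)\eta$ and let $\delta\to0$ to get $\int\eta f'(w)|\na w|^p=-\int f(w)S\cdot\na\eta$. This gives \eqref{outer}. Dividing the second case by $s$ and letting $s\to0$ gives $\mu\ge0$.

Let $w_k\to w$. The first identity, with $\eta^p$ in place of $\eta$, bounds $w_k$ in $W^{1,p}_{loc}$. In $\{w>0\}$ the convergence is in $C^1_{loc}$. In $\{w<s\}$ the energies are locally at most $Cs$ for large $k$, by \eqref{outer}. Hence the gradients converge strongly, and \eqref{WE} holds with a weak-$*$ limit of $\B_k$. This limit is locally constant in $\{w>0\}$.
\end{proof}

\section{The weak energy identity at maximal slope}\label{sec:max}

Let $\mathcal E$ be the class of solutions in $\R^n$ with $m=0$ and $|\na w|\le1$. For $w\in\mathcal E$ and a unit vector $e$ put $g_e=q-e\cdot T(\na w)e$. Take $e=e_n$, $g=g_{e_n}$, $\xi=\na w$ and, for $i,j<n$, $c_{ij}=T_{ij}(\xi)+\delta_{ij}$. Then
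\[
g=q(1-|\xi|^p)+p|\xi|^{p-2}|\xi'|^2,\qquad c_{ij}=(1-|\xi|^p)\delta_{ij}+p|\xi|^{p-2}\xi_i\xi_j.
\]
Consequently
\begin{equation}\label{g}
0\le(c_{ij})\le Cg\,I,\qquad C^{-1}(1-|\xi_n|)\le g\le C(1-|\xi_n|).
\end{equation}
Since $\Div T=0$, we have $\p_{nn}T_{nn}=\sum_{i,j<n}\p_{ij}T_{ij}$ in distributions. Therefore
\begin{equation}\label{adj}
\p_{nn}g+\sum_{i,j<n}\p_{ij}c_{ij}=0,\qquad\text{equivalently}\qquad Lg=-q\sum_{i,j<n}\p_{ij}r_{ij},
\end{equation}
where $r_{ij}=p|\xi|^{p-2}(\xi_i\xi_j-q^{-1}|\xi'|^2\delta_{ij})$.

\begin{lem}\label{lem:par}
For every $R\ge1$ there is a compact set $K_R\subset\{x_n>0\}$ such that $\int_{B_R}g\le C_R\int_{K_R}g$ for all $w\in\mathcal E$.
\end{lem}

\begin{proof}
Let $\rho=(x_n+2R-\delta|x'|^2/R)^+$. Test \eqref{adj} with $\Psi=\rho^3\theta(x_n)\in C^2_0$, where $\theta=1$ for $x_n\le1$ and $\theta=0$ for $x_n\ge2$. In $\{x_n\le1\}$ we have $\rho\le3R$, so for small $\delta$
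\[
g\Psi_{nn}+\sum c_{ij}\Psi_{ij}\ge6\rho g-18\,\delta\rho\sum c_{ii}\ge\rho g.
\]
Thus $\int_{\{x_n\le1\}}\rho g\le C_R\int_{\{1\le x_n\le2,\ \rho>0\}}g$. As $\rho\ge1/2$ in $B_R$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:rigid}
If $w\in\mathcal E$ and $|\na w|=1$ at a point of $\Om$, then $w=|e\cdot x-c|$ with $|e|=1$.
\end{lem}

\begin{proof}
Say $\na w=e_n$ at that point. By the strong maximum principle for $1-\p_nw\ge0$, the set $\{\na w=e_n\}$ is open and closed in $\Om$. After a translation, $w=x_n$ in a component of $\Om$, which must then be $\{x_n>0\}$. Lemma \ref{lem:par} gives $g\equiv0$. Hence $w$ depends only on $x_n$ and $|w'|=1$ a.e. Since $w\ge0$ and $\Delta_pw\ge0$, we get $w=|x_n|$.
\end{proof}

Put $G_e(x,s)=\fint_{B_s(x)}g_e$. Integrating \eqref{g} along the lines parallel to $e$ we see that
\begin{equation}\label{Gsmall}
\big|w(y)-|e\cdot(y-x)|\big|\le\eta s\ \text{ in }B_s(x)\quad\Longrightarrow\quad G_e(x,s)\le C\eta.
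\end{equation}
Call $(x,s)$ and $(\tilde x,\tilde s)$ \emph{adjacent} if $s/2\le\tilde s\le2s$ and $|x-\tilde x|\le\frac14\min(s,\tilde s)$. The next lemma says that $G_e$ varies slowly where it is small.

\begin{lem}\label{lem:slow}
For every $\sigma>0$ there is $\eta>0$ with the following property. If $w\in\mathcal E$ satisfies the hypothesis of \eqref{Gsmall}, then $G_e(\tilde x,\tilde s)\ge(1-\sigma)G_e(x,s)$ for every $(\tilde x,\tilde s)$ adjacent to $(x,s)$.
\end{lem}

\begin{proof}
Let $w_k\in\mathcal E$ converge to $|x_n|$ uniformly in $B_1$, with $G_k=\fint_{B_1}g_k>0$. It suffices to prove that $g_k/G_k\to1$ weakly as measures. We have $G_k\to0$ by \eqref{Gsmall}. By Lemmas \ref{lem:comp} and \ref{lem:rigid}, $w_k\to|x_n|$ locally uniformly in $\R^n$, and smoothly off the plane $\{x_n=0\}$.

Away from the plane, $v_k=(1-|\p_nw_k|)/G_k$ is a nonnegative solution of the linearized equation. Its integral over $B_1$ is bounded. By the Harnack inequality $v_k$ converges in each open half space to some $v\ge0$ with $Lv=0$. By \eqref{g} and Lemma \ref{lem:par}, $g_k/G_k$ is bounded in $L^1_{loc}(\R^n)$. So the quantities $g,c_{ij},r_{ij}$ of $w_k$, divided by $G_k$, converge to measures $\bar g,\bar c_{ij},\bar r_{ij}$. These satisfy \eqref{adj} and $|\bar c_{ij}|+|\bar r_{ij}|\le C\bar g$.

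Test \eqref{adj} with $\delta^2\theta(x_n/\delta)\psi(x')$, where $\theta,\psi\in C_0^\infty$ and $\theta''(0)=1$, and let $\delta\to0$. We find that $\bar g$ does not charge the plane. Hence neither does $\bar r_{ij}$.

Since $|\na'w_k|^2\le2G_kv_k$, the fields $\na'w_k/\sqrt{G_k}$ converge off the plane to some $Y$ with $LY=0$ and $|Y|^2\le2v$. Moreover $\p_nY=0$, because $|\na'\p_nw_k|=G_k|\na'v_k|$. A nonnegative solution of $Lv=0$ in a half space grows at most linearly in a cone around the normal, by the Poisson representation. Evaluating at $|x_n|=1+|x'|$ gives $|Y|^2\le C(1+|x'|)$. So in each half space $Y$ is a harmonic function of $x'$ of sublinear growth, that is, a constant.

It follows that $\bar r_{ij}$ has constant density in each half space, and its tangential derivatives vanish. By \eqref{adj}, $L\bar g=0$ in $\R^n$. As $\bar g\ge0$, it is constant, and the normalization gives $\bar g=1$.
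\end{proof}

\section{Dyadic scaling: Propagation of flatness}\label{sec:dyadic}

\subsection{Wedges and cells}
A \emph{cell} of a solution $w$ is a pair $P=(x,s)$ with $x\in Z$, $s\in2^{\mathbb Z}$ and $B_s(x)\subset D$. Adjacency turns the cells into a graph, and the \emph{distance} between cells is the graph distance. A cell $(x,s)$ within distance $j$ of $(0,1)$ satisfies $2^{-j}\le s\le2^j$ and $|x|\le2^j$.

A \emph{wedge} at $x$ is a function
\[
V(y)=\max\{a\,e\cdot(y-x),\ -b\,e\cdot(y-x)\},\qquad a,b\ge0,\quad|e|=1.
\]
Let $E(P)$ be the minimum of $s^{-1}\|w-V\|_{L^\infty(B_s(x))}$ over all wedges at $x$, and let $(e,a,b)$ be the parameters of a minimizer. Let $\tau(P)\ge E(P)$ be the same minimum over the wedges with $a=b=1$. If $\tau(P)$ is small, then
\begin{equation}\label{tau}
|a-1|+|b-1|\le C\tau(P),\qquad\tau(P)\le E(P)+|a-1|+|b-1|.
\end{equation}
If $\tilde P$ is adjacent to $P$ and $\tau(\tilde P)$ is also small then, possibly after replacing $(\tilde e,\tilde a,\tilde b)$ by $(-\tilde e,\tilde b,\tilde a)$,
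\begin{equation}\label{compare}
|e-\tilde e|+|a-\tilde a|+|b-\tilde b|+s^{-1}|e\cdot(x-\tilde x)|\le C\big(E(P)+E(\tilde P)\big).
\end{equation}
Indeed, in both cases we compare two wedges which are close in $B_{s/4}(x)$, one of them with slopes near $1$. Their creases are then close. So both are affine in each of the balls $B_{s/16}(x\pm se/8)$, and it remains to compare affine functions.

\subsection{Decay of the excess}
The next proof is in the spirit of Simon's scaling argument \cite{S}: the compactness comes from the neighbouring cells.

\begin{lem}\label{lem:lin}
There are $K\in\mathbb N$ and $\eta_0>0$ with the following property. Let $w$ be a solution in $B_{2^{K+1}s}(x)$ with $m\le1$, and let $P=(x,s)$ be a cell. If $\tau\le\eta_0$ on all cells within distance $K$ of $P$, then $E(P)$ is at most half the supremum of $E$ over these cells.
\end{lem}

\begin{proof}
Suppose that $w_k$ is a counterexample for $K=k$ and $\eta_0=1/k$, with $P=(0,1)$. Then $\e_k=E(P)\in(0,1/k]$, and $E\le2\e_k$ within distance $k$ of $P$. After a rotation the best wedge for $P$ is $V_k=\max\{a_ky_n,-b_ky_n\}$, with $a_k,b_k\to1$. Applying \eqref{compare} to the cells $(0,2^j)$ gives
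\[
|w_k-V_k|\le C\e_k(1+j)2^j\quad\text{in }B_{2^j},\qquad 0\le j\le k.
\]
By \eqref{close}, $(w_k-V_k)/\e_k\to h^\pm$ in $C^1_{loc}(\{\pm y_n>0\})$, where $Lh^\pm=0$ and $|h^\pm|\le C(1+|y|)^{3/2}$. For $t>0$ put
\[
h_e(y',t)=h^+(y',t)+h^-(y',-t),\qquad h_o(y',t)=h^+(y',t)-h^-(y',-t).
\]

\emph{Step 1) The Dirichlet condition.} Fix $z$ with $z_n=0$ and a dyadic $s\le1$. There are zeros $z_k\to z$ of $w_k$, for otherwise $|y_n|$ would be $p$-harmonic near $z$. If $z=0$ we take $z_k=0$. The cell $(z_k,s)$ stays at bounded distance from $P$. By \eqref{compare} its best wedge has the form $\max\{a_ky_n+\e_kA_k^+,-b_ky_n+\e_kA_k^-\}$, where the affine functions $A_k^\pm$ converge to some $A^\pm$. The two entries of the maximum are multiples of one affine function, with ratio tending to $-1$. Hence $A^++A^-=0$ on $\{y_n=0\}$. Moreover
\begin{equation}\label{local}
\big|w_k-\max\{a_ky_n+\e_kA_k^+,\,-b_ky_n+\e_kA_k^-\}\big|\le2\e_ks\quad\text{in }B_s(z_k).
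\end{equation}
In the limit,
\begin{equation}\label{hA}
|h^\pm-A^\pm|\le2s\quad\text{in }B_s(z)\cap\{\pm y_n>0\}.
\end{equation}
So $\limsup_{y\to z}|h_e|\le4s$. As $s$ is arbitrary, $h_e$ vanishes continuously on the plane. By odd reflection and Liouville's theorem, $h_e$ is a multiple of $t$. Taking $z=0$, where $A^\pm(0)=0$, we also see that $h^\pm(y)\to0$ as $y\to0$.

\emph{Step 2) The Neumann condition.} Fix $R$. The two sets $B_R\cap\{\pm y_n>C_R\e_k\}$ are connected subsets of $\{w_k>0\}$, so $\B_k$ takes constant values $\B_k^\pm$ there. Define
\[
\Sigma_k=\e_k^{-1}\big(T(\na w_k)-\B_kI-T(\na V_k)+\B_k^\pm I\big)\qquad\text{in }\{\pm y_n>0\}.
\]
For $\psi\in C^\infty_0(\R^{n-1})$ we use the Kirchhoff displacement of plate theory, $X=\psi(y')e_n-y_n\na'\psi(y')$. The symmetric part of $\na X$ is $-y_nD^2\psi$. Take $R$ large compared with the support of $\psi$. By \eqref{WE} and the divergence theorem, for fixed $t\in(0,1)$ and large $k$,
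\begin{equation}\label{slab}
\int_{\{y_n=t\}}\Sigma_ke_n\cdot X-\int_{\{y_n=-t\}}\Sigma_ke_n\cdot X=c_k\int\psi-\int_{\{|y_n|<t\}}y_n\,\Sigma_k:D^2\psi.
\end{equation}
Here $c_k=-\e_k^{-1}(qa_k^p-\B_k^+-qb_k^p+\B_k^-)$ does not depend on $\psi$ or $t$.

Where $|y_n|\ge C_R\e_k$, \eqref{close} gives $|\na w_k-\na V_k|\le C\e_k/|y_n|$, hence $|y_n\Sigma_k|\le C$. In the remaining strip $|y_n\Sigma_k|\le C(1+|\na w_k|^p)$ and $w_k<C\e_k$. By \eqref{outer} this strip contributes $O(\e_k)$. So the last integral in \eqref{slab} is $O(t+\e_k)$.

On $\{y_n=\pm t\}$ we have $\Sigma_ke_n\to\pm p(\na'h^\pm,q\,\p_nh^\pm)$. In particular $c_k$ is bounded, and we may assume that it converges. The tangential components contribute multiples of $t\int h^\pm\Delta\psi=O(t)$. Therefore, for a constant $c$ and all $\psi$,
\[
\lim_{t\to0}\int\p_th_o(y',t)\psi(y')\,dy'=c\int\psi.
\]
Any mollification of $h_o-ct$ in $y'$ is $C^1$ up to the plane and has zero normal derivative there. By even reflection it is affine. Hence $h_o$ is affine.

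\emph{Step 3) Conclusion.} We have shown that $h^\pm=\pm Y\cdot y'+c^\pm y_n$ with constant $Y$ and $c^\pm$. So $W_k=\max\{a_ky_n+\e_kh^+,-b_ky_n+\e_kh^-\}$ differs in $B_1$ by $o(\e_k)$ from a wedge at $0$ with crease $\{y_n+\e_kY\cdot y'=0\}$. Since $h^\pm-A^\pm$ is affine, \eqref{hA} gives $|h^\pm-A^\pm|\le Cs$ in all of $B_s(z)$, with a dimensional $C$. By \eqref{local}, $|w_k-W_k|\le(Cs+o(1))\e_k$ in $B_{s/2}(z)$. Finitely many such balls cover a neighbourhood of $\overline B_1\cap\{y_n=0\}$. In the rest of $B_1$ we have $w_k-W_k=o(\e_k)$. As $s$ is arbitrary, $E(P)=o(\e_k)$, a contradiction.
\end{proof}

We take $\eta_0$ so small that \eqref{tau} and \eqref{compare} apply, and call a cell \emph{good} if $\tau\le\eta_0$. Iterating the lemma, in a large enough domain, we obtain
\begin{equation}\label{decay}
\text{all cells within distance $j$ of $P$ are good}\quad\Longrightarrow\quad E(P)\le C2^{-j/K}.
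\end{equation}

\subsection{From one scale to all scales}

\begin{lem}\label{lem:key}
There are $\eta_1\in(0,\frac12)$ and $N_0\ge K+2$ with the following property. Let $N\ge N_0$, and let $w$ be a solution in $B_{2^N}$ with
\[
m\le\eta_1,\qquad w(0)=0,\qquad\tau(0,1)\le\eta_1,\qquad|w(x)-w(y)|\le|x-y|+2^{-N}.
\]
Then all cells within distance $N-N_0$ of $(0,1)$ are good.
\end{lem}

\begin{proof}
Suppose that $w_k$, $N_k$ give a counterexample for $\eta_1=1/k$ and $N_0=k$. Among the cells that are not good let $P_0$ be a nearest one to $(0,1)$. Let $P_0,\dots,P_l=(0,1)$ be a shortest path, with $P_j=(x_j,s_j)$ and $1\le l=l_k\le N_k-k$. All cells within distance $j-1$ of $P_j$ are good, so $E(P_j)\le C2^{-j/K}$. Let $e$ be the normal of the best wedge for $P_l$. Summing \eqref{compare} from $j$ to $l$ and using \eqref{tau} at $P_l$, we get
\begin{equation}\label{chain}
\big|w_k(y)-|e\cdot(y-x_j)|\big|\le C\big(2^{-j/K}+1/k\big)s_j\quad\text{in }B_{s_j}(x_j),\qquad1\le j\le l.
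\end{equation}

The functions $v_k=w_k(x_0+s_0\,\cdot)/s_0$ are defined in $B_{2^k-1}$, vanish at $0$, and satisfy $|v_k(x)-v_k(y)|\le|x-y|+2^{-k}$. So they converge locally uniformly to some $v\in\mathcal E$ with $v(0)=0$ and $\tau(0,1)\ge\eta_0$. By Lemma \ref{lem:rigid},
\begin{equation}\label{strict}
|\na v|<1\quad\text{in }\{v>0\}.
\end{equation}

If $l_k$ is bounded, the rescaled cells $P_l$ converge to a cell of $v$ with $\tau=0$. This contradicts \eqref{strict}. If $l_k\to\infty$, the rescaled paths converge to an infinite path $P_1,P_2,\dots$ of cells of $v$. On it \eqref{chain} holds without the term $1/k$. By \eqref{Gsmall}, $G_e(P_j)\le C2^{-j/K}$. By Lemma \ref{lem:slow}, $G_e(P_{j+1})\ge2^{-1/(2K)}G_e(P_j)$ for all large $j$. These two bounds force $G_e(P_j)=0$ for large $j$, and this again contradicts \eqref{strict}.
\end{proof}

\begin{prop}\label{prop:up}
There is $\delta>0$ with the following property. Let $R\ge1/\delta$, and let $w$ be a solution in $B_R$ with
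\[
m\le\delta,\qquad w(0)=0,\qquad\tau(0,1)\le\delta,\qquad|w(x)-w(y)|\le|x-y|+\delta.
\]
Then $\sup_{B_R}w\ge\delta R/2$.
\end{prop}

\begin{proof}
Suppose that $2^j\le\delta R$ and $\tau(0,2^i)\le\eta_1$ for $0\le i\le j$. This holds for $j=0$. Apply Lemma \ref{lem:key} to $2^{-i}w(2^i\,\cdot)$, with the largest $N$ such that $2^N\le\min(2^{-i}R,2^i/\delta)$. For small $\delta$ we have $N>N_0$. So $(0,2^{i+1})$ is good, and \eqref{decay} gives
\[
E(0,2^i)+E(0,2^{i+1})\le C(2^i/R)^{1/K}+C(2^{-i}\delta)^{1/K}.
\]
The sum over $0\le i\le j$ is at most $C\delta^{1/K}$. By \eqref{tau} and \eqref{compare}, $\tau(0,2^{j+1})\le C\delta^{1/K}\le\eta_1$ if $\delta$ is small. By induction we reach $s\in(\delta R,2\delta R]$ with $\tau(0,s)\le\eta_1$, and then $\sup_{B_s}w\ge s/2$.
\end{proof}

\section{The Lipschitz estimate: Proof of Theorem \ref{thm-A}}\label{sec:A}

After scaling we may consider solutions $w\in C^\alpha(\overline B_1)$ with $w\le1$ and $m\le1$. For $\rho>0$ put $\omega(t)=\max(t,\rho^{1-\alpha}t^\alpha)$, $d(x)=1-|x|$ and
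\[
\mathcal N=\sup\Big\{\frac{d(x)|w(x)-w(y)|}{\omega(|x-y|)}:\ 0<|x-y|\le\frac{d(x)}2\Big\}<\infty.
\]
We claim that for some $\alpha<1$ there is a bound for $\mathcal N$ independent of $w$ and $\rho$. The theorem then follows by letting $\rho\to0$.

If the claim is false, there is a sequence of solutions with $\alpha\to1$ and $\mathcal N\to\infty$. We omit the index. Choose $\bar x,\bar y$ for which the quotient is $(1-o(1))\mathcal N$, and put
\[
t=|\bar x-\bar y|,\qquad d=d(\bar x),\qquad\Lambda=\frac{\mathcal N\omega(t)}{td}\ge\frac{\mathcal N}d,\qquad\vartheta=\mathcal N^{-1/2}.
\]
Thus $|w(\bar x)-w(\bar y)|=(1-o(1))\Lambda t$. Since $\omega(rt)/\omega(t)\le\max(r,r^\alpha)\le r+1-\alpha$, we have
\begin{equation}\label{coarse}
(1-\vartheta)|w(x)-w(y)|\le\Lambda\big(|x-y|+(1-\alpha)t\big)\qquad\text{for }x,y\in B_{\vartheta d}(\bar x).
\end{equation}

Let $s=\max\{t,\min(d,\dist(\bar x,Z))\}$. Then $\Lambda s\le C$. If $s\le2t$ this follows from $w\le1$, and otherwise from the gradient estimate in $B_s(\bar x)$. Hence $s\le Cd/\mathcal N$. It follows that $\dist(\bar x,Z)\le s$ and $R=\vartheta d/s\to\infty$. The functions
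\[
v(x)=\frac{(1-\vartheta)\,w(\bar x+sx)}{\Lambda s},\qquad x\in B_R,
\]
are solutions with bound $\Lambda^{-p}\to0$, and each has a zero $z\in\overline B_1$. By \eqref{coarse} and Lemma \ref{lem:comp} they converge to some $v_\infty\in\mathcal E$.

If $t/s$ stays away from $0$, then $v_\infty$ is affine with slope one on a segment. If $t/s\to0$, the functions $v$ are $p$-harmonic in $B_1$ and converge in $C^1$ near the origin, so $|\na v_\infty(0)|=1$. In both cases $|\na v_\infty|=1$ at a point where $v_\infty>0$. By Lemma \ref{lem:rigid}, $\tau(z,1)\to0$. Proposition \ref{prop:up}, applied in $B_{R-1}(z)$, gives $\sup v\ge cR$. Therefore
\[
1\ge\sup w\ge c\Lambda\vartheta d\ge c\,\mathcal N^{1/2}\to\infty,
\]
which is absurd. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from \eqref{Lip} and the proof of Lemma \ref{lem:comp}. In (ii), \eqref{Lip} on large balls shows that $w=|u|$ is globally Lipschitz. If $w$ is not constant, normalize $\|\na w\|_\infty=1$. By the Harnack inequality $Z\ne\emptyset$. Take $x_k\in\Om$ with $|\na w(x_k)|\to1$ and rescale around $x_k$ by $\dist(x_k,Z)$. As above, for large $k$ the rescaled function has a cell with $\tau\le\eta_1$. Lemma \ref{lem:key} applies with every $N$, so all cells are good, and $E\equiv0$ by \eqref{decay}. Thus $w$ is a wedge, and \eqref{WE} shows that its two slopes are equal.
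\end{proof}

\section{The weak energy identity as a Beltrami equation}\label{sec:belt}

From now on $D\subset\C$ is a disc and $w$ is a nonconstant solution with $m\le1$. In $\Om$ the complex gradient $w_z$ is quasiregular \cite{M}. So $w\in W^{2,2}_{loc}(\Om)$ and its critical points in $\Om$ are isolated. Fix a disc $U\Subset D$ with $\int_{\p U\cap\Om}|\na w|<\infty$; almost every radius will do. Put
\[
\Om^*=\{z\in U\cap\Om:\na w\ne0\},\qquad\phi=1+|\na w|^p,\qquad\kappa=\frac{2-p}p\in(-1,1).
\]
Let $\nu=\na w/|\na w|$ in $\Om^*$, regarded as a complex number, and $\nu=0$ elsewhere in $\C$.

Let $\varphi=p|\na w|^p\bar\nu^2$. For a complex valued $X$ we have $T(\na w):\na X=\operatorname{Re}\varphi(X_{\bar z}-\kappa\nu^2X_z)$ a.e.\ in $U$, and $\Div X=2\operatorname{Re}X_z$. Applying \eqref{WE} to $X$ and $iX$ gives $\varphi_{\bar z}=(\kappa\nu^2\varphi+2\B)_z$. So there is $f\in W^{1,1}(U)\subset L^2(U)$ with
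\begin{equation}\label{belt}
f_z=\varphi,\qquad f_{\bar z}=\kappa\nu^2f_z+2\B.
\end{equation}

For $|\lambda|<1$ let $\zeta^\lambda(z)=z+O(1/z)$ be the principal solution of $\zeta_{\bar z}=\lambda\nu^2\zeta_z$, and let $J$ be its Jacobian. We use the following facts; see \cite{A} and \cite[Chapters 5, 13, 15]{AIM}.
\begin{itemize}
\item[(Q1)] $\int_UJ\le|U|$.
\item[(Q2)] In $\Om^*$, where $\nu$ is smooth, $\zeta^\lambda$ is smooth. There $\zeta^\lambda_z$ does not vanish, is continuous in $(\lambda,z)$, and is holomorphic in $\lambda$.
\item[(Q3)] $\zeta_z^\lambda\in L^r_{loc}$ for $r<1+1/|\lambda|$, and $J$ is an $A_\infty$ weight.
\item[(Q4)] For $|\lambda|\le|\kappa|$ and $A\subset U$ we have $|A|\le C|\zeta^\lambda(A)|^\gamma$, with $C,\gamma>0$ independent of $\lambda$.
\end{itemize}

\begin{prop}\label{prop:crit}
Suppose that, for $t<1$ close to $1$, the maps $\zeta=\zeta^{t\kappa}$ satisfy:
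\begin{itemize}
\item[(a)] $(1-t)\int_U|\na w|^p|\zeta_z|\to0$ as $t\to1$;
\item[(b)] for each fixed $t$, the functions $z\mapsto\fint_{B_\delta(z)}\phi\,\fint_{B_\delta(z)}|\zeta_z|$ are equiintegrable on compact subsets of $U$ as $\delta\to0$.
\end{itemize}
Then $\na w\in L^{2p}_{loc}(U)$.
\end{prop}

\begin{proof}
Let $F=\eta f$ with $\eta\in C^\infty_0(U)$. Then $|DF|\le C(\phi+|f|)$ and
\[
F_{\bar z}=t\kappa\nu^2F_z+h,\qquad h=h_0+(1-t)\kappa\nu^2F_z,
\]
where $h_0\in L^2$ has compact support and does not depend on $t$. Let $X=\psi\circ\zeta$ with $\psi\in C_0^\infty(\C)$. The identity $\int F_zX_{\bar z}-F_{\bar z}X_z=0$ holds for the mollifications of $F$ and $X$. By (b), and because $f,\zeta_z\in L^2(U)$, it holds for $F$ and $X$. Thus
\[
\int F_z\,(X_{\bar z}-t\kappa\nu^2X_z)=\int hX_z.
\]
The chain rule gives $X_{\bar z}-t\kappa\nu^2X_z=\psi_{\bar\zeta}\,J/\zeta_z$ and $X_z=\psi_\zeta\zeta_z+\psi_{\bar\zeta}\overline{\zeta_{\bar z}}$. Define $\Psi,H_1,H_2$ by
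\[
\Psi\circ\zeta=F_z/\zeta_z,\qquad H_1\circ\zeta=h\zeta_z/J,\qquad H_2\circ\zeta=h\overline{\zeta_{\bar z}}/J.
\]
These functions are integrable and compactly supported. Changing variables we obtain $\p_{\bar\zeta}(\Psi-H_2)=\p_\zeta H_1$. Hence $\Psi=H_2+\mathcal SH_1$ a.e., where $\mathcal S$ is the Beurling transform. To see this, mollify and use that $\mathcal S$ is of weak type $(1,1)$.

The contribution of $h_0$ to $H_1$ and $H_2$ is bounded in $L^2$, uniformly in $t$. The remaining part has $L^1$ norm at most $(1-t)\int|F_z||\zeta_z|$, which tends to $0$ by (a) and (Q1). So $\Psi=\Psi_1+\Psi_2$, where $\|\Psi_1\|_{L^2}\le C$ and $\Psi_2\to0$ in measure as $t\to1$. Now write
\[
F_z=\zeta_z\,\Psi_1\circ\zeta+\zeta_z\,\Psi_2\circ\zeta.
\]
The first term is bounded in $L^2$. The second tends to $0$ in measure on $U$, by (Q4) and (Q1). Fatou's lemma gives $F_z\in L^2$, and so $\varphi\in L^2_{loc}(U)$.
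\end{proof}

To check (a) we need a form of the interpolation lemma of Astala, Iwaniec, Prause and Saksman \cite{AIPS}. We recall their argument, which originates in \cite{A}.

\begin{lem}\label{lem:interp}
Let $g_\lambda(z)$ be continuous and nonvanishing on $\{|\lambda|<R\}\times\Om^*$ and holomorphic in $\lambda$. Suppose that $\int_{\Om^*}|g_\lambda|^2\le N$ for all $|\lambda|<R$. Then, for $0<|\lambda|<R$ and $\theta=\frac{R-|\lambda|}{R+|\lambda|}$,
\[
\int_{\Om^*}\big(|g_\lambda|\,|g_0|^{-\theta}\big)^{\frac2{1-\theta}}\le N.
\]
\end{lem}

\begin{proof}
Let $\varrho$ be a positive continuous probability density on a compact set $A\subset\Om^*$. The function $H(\lambda)=\log N-\int_A\varrho\log(|g_\lambda|^2/\varrho)$ is harmonic, and it is nonnegative by Jensen's inequality. Harnack's inequality gives $H(\lambda)\ge\theta H(0)$. If $\varrho$ is proportional to the integrand in the statement, this is the desired bound on $A$. Now let $A$ exhaust $\Om^*$.
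\end{proof}

\section{The case $p>2$: Atoms vs isolated zeros}\label{sec:big}

Let $p>2$ and $\gamma=\frac{p-2}{p-1}$. If $y\in Z$ and $B_{4r}(y)\Subset D$, then
\begin{equation}\label{sup}
\sup_{B_{2r}(y)}w\le Cr^\gamma\mu(B_{4r}(y))^{1/q}.
\end{equation}
To prove this, scale to $y=0$, $r=1$, and let $v\ge0$ be the $p$-harmonic replacement of $w$ in $B_4$. By the monotonicity of the operator and Morrey's inequality,
\[
\|\na(v-w)\|^p_{L^p}\le C\int(v-w)\,d\mu\le C\|\na(v-w)\|_{L^p}\,\mu(B_4).
\]
So $|v-w|\le C\mu(B_4)^{1/q}$, and the Harnack inequality for $v$ gives \eqref{sup}. By the interior gradient estimate, for $x\in\Om$ with $d=\dist(x,Z)$ small,
\begin{equation}\label{grad}
|\na w(x)|^q\le C\mu(B_{5d}(x))/d.
\end{equation}

\begin{prop}\label{prop:big}
If $p>2$ and $w$ has no isolated zeros, then $\na w\in L^{2p}_{loc}(U)$.
\end{prop}

\begin{proof}
Suppose that $\mu(\{y\})>0$. By \eqref{sup} and \eqref{outer} the functions $r^{-\gamma}w(y+r\,\cdot)$ are bounded in $W^{1,p}_{loc}(\R^2)$ as $r\to0$, hence precompact in $C_{loc}$. By Lemma \ref{lem:comp} each limit $v\ge0$ satisfies $\Delta_pv=\mu(\{y\})\delta_0$. Thus $v>0$ off the origin, and $w>0$ on $\p B_r(y)$ for all small $r$. This is excluded, so $\mu$ has no atoms.

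For large $\Lambda$, apply Vitali's covering lemma to the discs $B_{5d}(x)$ centred at the points of $U\cap\Om$ where $|\na w|^q>\Lambda$. By \eqref{grad} we get disjoint discs $B^i$, of radii at most $C\mu(B^i)/\Lambda$, with
\[
\Lambda^2\big|U\cap\{|\na w|^q>\Lambda\}\big|\le C\sum_i\mu(B^i)^2\le C\sup_i\mu(B^i).
\]
The right side tends to $0$ as $\Lambda\to\infty$. Integrating the distribution function, we obtain
\begin{equation}\label{grand}
\lim_{\e\to0}\ \e\int_U|\na w|^{2q-\e}=0.
\end{equation}

Apply Lemma \ref{lem:interp} with $g_\lambda=\zeta^\lambda_z$, $R=\sqrt t$, $N=|U|/(1-t)$ and $\lambda=t\kappa$. This gives $\int_{\Om^*}|\zeta_z|^r\le C/(1-t)$ for $r=1+1/(|\kappa|\sqrt t)$. The conjugate exponent satisfies $pr'=2q-(p-2)(1-\sqrt t)$. By H\"older's inequality and \eqref{grand},
\[
(1-t)\int_U|\na w|^p|\zeta_z|\le C\Big((1-t)\int_U|\na w|^{pr'}\Big)^{1/r'}\to0.
\]
This is (a). Condition (b) holds because $\phi\in L^{r'}(U)$ and, by (Q3), $\zeta_z\in L^r_{loc}$.
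\end{proof}

\section{The case $p<2$: Level curves vs area distortion}\label{sec:small}

In this section $1<p<2$.

\subsection{Weighted estimates}
For almost every $s>0$, the set $\{w=s\}\cap\overline U$ consists of finitely many smooth Jordan curves in $U$, and of $n(s)$ simple arcs which meet $\p U$ transversally at their ends. By the coarea formula on $\p U$,
\[
\int_0^\infty n(s)\,ds\le\int_{\p U\cap\Om}|\na w|<\infty.
\]
Let $\mathcal C_s$ be the family of closed curves. For $\Gamma\in\mathcal C_s$ let $D_\Gamma$ be the enclosed domain, and put $F_\Gamma=\int_\Gamma|\na w|$. By the maximum principle $w<s$ in $D_\Gamma$, and $D_\Gamma$ contains a zero of $w$. In particular the domains of one level are disjoint, and $\nu$ is the outer normal on $\Gamma$.

For $s\ge s_0>0$ the diameter of $\Gamma$ is bounded below. Since $\overline U\cap\{w\ge s_0\}$ contains finitely many critical points, $F_\Gamma\ge c(s_0)>0$. We define the \emph{depth} of $z\in U\cap\Om$ by
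\[
\sigma(z)=\int_0^\infty\sum_{\Gamma\in\mathcal C_s}\frac{\chi_{D_\Gamma}(z)}{F_\Gamma}\,ds.
\]
It takes a constant value $\sigma_\Gamma$ on each closed curve, and it vanishes on the arcs. By the coarea formula $\na\sigma=-b\na w$, where $b=1/F_\Gamma$ on $\Gamma$ and $b=0$ on the arcs. So $\sigma$ and $\na\sigma$ are bounded on $U\cap\{w\ge s_0\}$.

The next lemma measures the loss caused by closed curves. For earlier computations along planar level curves see \cite{Al}.

\begin{lem}\label{lem:loss}
Let $a=(2-p)/q$ and $W=e^{-2\pi a\sigma}$. Then $\int_{\Om^*}|\na w|^2W<\infty$.
\end{lem}

\begin{proof}
Let $H=\Div\nu$ be the curvature of the level curves. From $\Delta w=(2-p)w_{\nu\nu}$ and $\Delta w=w_{\nu\nu}+H|\na w|$ we get $\Delta w=-aH|\na w|$. Hence
\[
\Div(W\na w)=aW\big(2\pi b|\na w|-H\big)|\na w|.
\]
On a closed curve $W$ is constant and $\int_\Gamma H=2\pi=2\pi\int_\Gamma b|\na w|$. On an arc $W=1$, $b=0$ and $|\int H|\le6\pi$. The last bound is the Gauss--Bonnet formula for a region bounded by the arc and a part of $\p U$. So the divergence theorem in $U\cap\{w>s\}$ and the coarea formula give, for almost every $s$,
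\[
\int_{U\cap\{w=s\}}W|\na w|\le\int_{\p U\cap\Om}|\na w|+6\pi a\int_0^\infty n(s')\,ds'.
\]
Now integrate over $0<s<\sup_Uw$.
\end{proof}

The gain comes from a version of Carleman's inequality between area and modulus.

\begin{lem}\label{lem:gain}
Let $P=P(\lambda)=\operatorname{Re}\frac{1+\lambda}{1-\lambda}$. The Jacobian of $\zeta^\lambda$ satisfies $\int_{\Om^*}Je^{3\pi P\sigma}\le4|U|$.
\end{lem}

\begin{proof}
The derivative of $\zeta^\lambda$ in the tangent direction $i\nu$ is $i\nu(1-\lambda)\zeta_z^\lambda$. Its squared modulus is $J/P$. The isoperimetric and Cauchy--Schwarz inequalities give
\[
4\pi P\int_{D_\Gamma}J\le\Big(\int_\Gamma\sqrt J\Big)^2\le F_\Gamma\int_\Gamma\frac J{|\na w|}.
\]
Let $\psi(r)=e^{3\pi P\min(r,M)}$. Multiply by $\psi(\sigma_\Gamma)/F_\Gamma$, sum over $\mathcal C_s$ and integrate in $s$. If $z\in D_\Gamma$, then a curve of higher level encloses $z$ exactly when it encloses $\Gamma$. Therefore
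\[
\int_0^\infty\sum_{\Gamma\in\mathcal C_s}\psi(\sigma_\Gamma)\frac{\chi_{D_\Gamma}(z)}{F_\Gamma}\,ds=\int_0^{\sigma(z)}\psi\ \ge\ \frac{\psi(\sigma(z))-1}{3\pi P}.
\]
We obtain $\frac43\int_{\Om^*}J(\psi(\sigma)-1)\le\int_{\Om^*}J\psi(\sigma)$. Use (Q1) and let $M\to\infty$.
\end{proof}

\begin{prop}\label{prop:a}
For $t$ close to $1$ and $\zeta=\zeta^{t\kappa}$ we have $\int_U|\na w|^p|\zeta_z|\le C(1-t)^{-\frac{2-p}2}$. In particular condition {\rm(a)} holds.
\end{prop}

\begin{proof}
Let $g_\lambda=\zeta_z^\lambda\exp\big(\frac{3\pi}2\frac{1+\lambda}{1-\lambda}\sigma\big)$. By Lemma \ref{lem:gain}, $\int_{\Om^*}|g_\lambda|^2\le4|U|/(1-t)$ for $|\lambda|<t$. Apply Lemma \ref{lem:interp} with $R=t$ and $\lambda=t\kappa$. Then $\theta=\frac{1-\kappa}{1+\kappa}=q$, and
\[
\int_{\Om^*}|\zeta_z|^{\frac2{2-p}}\exp\Big(3\pi\,\frac{P(t\kappa)-q}{1-q}\,\sigma\Big)\le\frac C{1-t}.
\]
As $t\to1$ we have $P(t\kappa)\to1/q$, so the coefficient of $\sigma$ tends to $3\pi p/q$. For $t$ near $1$ the exponential is therefore at least $e^{2\pi p\sigma/q}=W^{-p/(2-p)}$. H\"older's inequality gives
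\[
\int_{\Om^*}|\na w|^p|\zeta_z|\le\Big(\int_{\Om^*}|\na w|^2W\Big)^{\frac p2}\Big(\int_{\Om^*}|\zeta_z|^{\frac2{2-p}}W^{-\frac p{2-p}}\Big)^{\frac{2-p}2},
\]
and Lemma \ref{lem:loss} finishes the proof.
\end{proof}

\subsection{A reverse H\"older inequality}
For (b) we must show that the energy does not concentrate on very small parts of $Z$. We use a defect measure, as in the theory of stationary harmonic maps \cite{L}. Let $\Capa(A)$ be the infimum of $\int|\na\psi|^p$ over $0\le\psi\in C^\infty_0(\R^2)$ with $\psi\ge1$ on the compact set $A$. We recall from \cite[Section 5.2]{AH} that
\begin{equation}\label{cap}
\Capa(\Phi(A))\le C(p)\Capa(A)\qquad\text{for every $1$-Lipschitz map }\Phi:\R^2\to\R^2.
\end{equation}
This is stated there for the Bessel capacity, and \eqref{cap} follows by scaling.

\begin{lem}\label{lem:morrey}
Let $\Theta(r)=r^{p-2}\int_{B_r}|\na w|^p$. There is $c=c(p)>0$ such that every solution with bound $m$ in a neighbourhood of $\overline B_1$ satisfies $\Theta(1/8)\le(1-c)\Theta(1)+m/c$.
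\end{lem}

\begin{proof}
Radial vector fields in \eqref{WE} give
\[
\Theta'(r)=pr^{p-2}\int_{\p B_r}|\na w|^{p-2}(\p_rw)^2+O(mr^{p-1}).
\]
If the lemma fails, there are solutions $w_k$ with $\Theta_k(1)=1$, $m_k\to0$ and $\Theta_k\to1$ on $[1/8,1]$. By the formula above and H\"older's inequality, $\p_rw_k\to0$ in $L^p(B_1\setminus B_{1/8})$. Let $\mathfrak e$ be the weak limit of $|\na w_k|^pdx$. It charges the annulus $B_{1/2}\setminus B_{1/4}$.

Since $|\na w|^{p-2}|\p_rw|\le|\p_rw|^q$, a radial test function shows that $\mu_k(B_{3/4})\to0$. Let $t_k>0$ be the mean of $w_k$ over $B_1$. Then $v_k=w_k-t_k$ converges to some $v$, weakly in $W^{1,p}(B_1)$ and strongly in $L^p$. By the theorem of Boccardo and Murat \cite{BM} on right hand sides bounded as measures, $\na v_k\to\na v$ a.e.\ in $B_{3/4}$. So $v$ is $p$-harmonic there. As $\p_rv=0$ for $r>1/8$, the strong maximum principle shows that $v$ is constant. Hence $v=0$. By \eqref{outer},
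\[
\int\eta|\na w_k|^p=t_k\int\eta\,d\mu_k-\int v_kS_k\cdot\na\eta,
\]
and therefore $t_k\mu_k\rightharpoonup\mathfrak e$.

The points $x$ with $\mathfrak e(B_\delta(x))=o(\delta^2)$ form an $\mathfrak e$-null set. So there are $x_0\in B_{1/2}\setminus B_{1/4}$ and arbitrarily small $\delta$ with
\begin{equation}\label{doubling}
0<\mathfrak e(B_{3\delta}(x_0))\le10\,\mathfrak e(B_\delta(x_0)).
\end{equation}
Rotate $x_0$ to the $x_1$-axis. In $B_{2\delta}(x_0)$ we then have $|\p_1w_k|\le|\p_rw_k|+C\delta|\na w_k|$. Let $A_k=\{w_k=0\}\cap\overline B_\delta(x_0)$, and let $\eta$ be a standard cutoff between $\overline B_\delta(x_0)$ and $B_{2\delta}(x_0)$. The function $\psi_k=-\eta v_k/t_k$ equals $1$ on $A_k$. Apply \eqref{cap} to $\Phi(y)=(y_1,\delta y_2)$ and the set $\Phi^{-1}(A_k)$, using $\psi_k\circ\Phi$ as a competitor. We get
\[
\Capa(A_k)\le C\delta^{-1}\int|\p_1\psi_k|^p+C\delta^{p-1}\int|\p_2\psi_k|^p.
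\]
Hence $\limsup t_k^p\Capa(A_k)\le C\delta^{q}\,\mathfrak e(B_{3\delta}(x_0))$.

On the other hand, test $\Delta_pw_k=\mu_k$ with $\eta\psi$, where $\psi$ is admissible for $\Capa(A_k)$. Sobolev's inequality gives $\|\na(\eta\psi)\|_{L^p}\le C\|\na\psi\|_{L^p}$, so
\[
\mu_k(B_\delta(x_0))\le\mu_k(A_k)\le C\Big(\int_{B_{2\delta}(x_0)}|\na w_k|^p\Big)^{q/p}\Capa(A_k)^{1/p}.
\]
Multiply by $t_k$ and let $k\to\infty$. We obtain $\mathfrak e(B_\delta(x_0))\le C\delta^{q/p}\,\mathfrak e(B_{3\delta}(x_0))$. For small $\delta$ this contradicts \eqref{doubling}.
\end{proof}

\begin{prop}\label{prop:b}
For every $\theta\in(0,1)$ and every disc $B_{2r}\Subset D$,
\begin{equation}\label{RH}
\fint_{B_r}\phi\le C_\theta\Big(\fint_{B_{2r}}\phi^\theta\Big)^{1/\theta}.
\end{equation}
Moreover, condition {\rm(b)} holds.
\end{prop}

\begin{proof}
Let $B_{4r}\Subset D$. Iterate Lemma \ref{lem:morrey} at all centres in $B_{2r}$ and apply Morrey's Dirichlet growth theorem. This gives $\osc_{B_{2r}}w\le Cr(\fint_{B_{4r}}\phi)^{1/p}$. For $\eta\in C^1_0(B_{2r})$ we may replace $w$ by $w-\min_{\overline B_{2r}}w$ in the first identity of \eqref{outer}, because either this minimum is zero or $w$ is $p$-harmonic in $B_{2r}$. Therefore
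\[
\fint_{B_r}\phi\le C\Big(\fint_{B_{4r}}\phi\Big)^{1/p}\fint_{B_{4r}}\phi^{q/p}\le\e\fint_{B_{4r}}\phi+C_{\e,\theta}\Big(\fint_{B_{4r}}\phi^\theta\Big)^{1/\theta}
\]
for every $\e>0$, by interpolation and Young's inequality. To absorb the first term, scale the larger disc in \eqref{RH} to $B_1$. Put $d(x)=1-|x|$ and $N=\sup_xd(x)^{2/\theta}\fint_{B_{d(x)/8}(x)}\phi<\infty$. Covering $B_{d(x)/2}(x)$ by a bounded number of discs $B_{d(y)/8}(y)$ gives $N\le C_\theta\e N+C_{\e,\theta}(\int_{B_1}\phi^\theta)^{1/\theta}$. For small $\e$ this yields \eqref{RH}.

By (Q3) there is $\gamma>0$ such that $\fint_B|\zeta_z|\,\big(\fint_B|\zeta_z|^{-\gamma}\big)^{1/\gamma}\le C$ for all discs $B$. Take $1/\theta=1+1/\gamma$. Then \eqref{RH} and H\"older's inequality give
\[
\fint_{B_\delta(z)}\phi\,\fint_{B_\delta(z)}|\zeta_z|\le C\fint_{B_{2\delta}(z)}\phi\,|\zeta_z|.
\]
By Proposition \ref{prop:a}, $\phi|\zeta_z|\in L^1(U)$. So the right side converges in $L^1_{loc}(U)$ as $\delta\to0$, and (b) follows.
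\end{proof}

\section{Lipschitz continuity in the plane: Proof of Theorem \ref{thm-B}}\label{sec:B}

The statement is local, and we may divide $u$ by a constant. So we can work with $w=|u|$ in the setting of Section \ref{sec:belt}. Suppose that $p\le2$, or that $p>2$ and $w$ has no isolated zeros. Then $\na w\in L^{2p}_{loc}(U)$. For $p<2$ this follows from Propositions \ref{prop:crit}, \ref{prop:a} and \ref{prop:b}, and for $p>2$ from Proposition \ref{prop:big}. For $p=2$ we have $\zeta(z)=z$, and the hypotheses of Proposition \ref{prop:crit} are trivially satisfied.

The tensor $T(\na w)-\B I$ is symmetric, divergence free and locally in $L^2$. So it is the cofactor matrix of $D^2\Phi$ for an Airy function $\Phi\in W^{2,2}_{loc}(U)$. The eigenvalues of $D^2\Phi$ are $q|\na w|^p-\B$ and $-|\na w|^p-\B$. Hence
\[
\lambda_{\max}(D^2\Phi)+q\,\lambda_{\min}(D^2\Phi)=-p\B\qquad\text{a.e.\ in }U.
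\]
This equation is uniformly elliptic. It is convex if $p\le2$ and concave if $p\ge2$, and its right hand side is bounded. By Caffarelli's $W^{2,r}$ theory \cite{C,CCKS}, in any smaller disc it has a solution with the boundary values of $\Phi$ which lies in $W^{2,r}_{loc}$ for all $r<\infty$. By the Aleksandrov maximum principle, which in the plane applies to $W^{2,2}_{loc}$ functions, this solution is $\Phi$.

Thus $\na w\in L^r_{loc}$ for all $r<\infty$, and $w\in C^\alpha_{loc}$ for all $\alpha<1$. By Theorem \ref{thm-A}, $w$ is locally Lipschitz, and so is $u$.

It remains to prove the other assertions of (ii). Let $p>2$, $\gamma=\frac{p-2}{p-1}$ and $d=\dist(\cdot,Z)$. By \eqref{sup} and \eqref{grad} we have locally $|u|\le Cd^\gamma$ and $|\na u|\le Cd^{\gamma-1}$ near $Z$. Hence $u\in C^\gamma_{loc}$. If $y$ is an isolated zero, comparison in a punctured disc gives $|u(x)|\ge c|x-y|^\gamma$. So $u$ is not Lipschitz near $y$. \qed

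\begin{thebibliography}{CCKS}

\bibitem[AH]{AH} D. R. Adams and L. I. Hedberg, \emph{Function spaces and potential theory}, Springer, 1996.

\bibitem[Al]{Al} G. Alessandrini, \emph{Isoperimetric inequalities for the length of level lines of solutions of quasilinear capacity problems in the plane}, Z. Angew. Math. Phys. 40 (1989).

\bibitem[ACF]{ACF} H. W. Alt, L. A. Caffarelli and A. Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984).

\bibitem[A]{A} K. Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. 173 (1994).

\bibitem[AIM]{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[AIPS]{AIPS} K. Astala, T. Iwaniec, I. Prause and E. Saksman, \emph{Burkholder integrals, Morrey's problem and quasiconformal mappings}, J. Amer. Math. Soc. 25 (2012).

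\bibitem[AIS]{AIS} K. Astala, T. Iwaniec and E. Saksman, \emph{Beltrami operators in the plane}, Duke Math. J. 107 (2001).

\bibitem[BM]{BM} L. Boccardo and F. Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992).

\bibitem[C]{C} L. A. Caffarelli, \emph{Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. 130 (1989).

\bibitem[CCKS]{CCKS} L. Caffarelli, M. G. Crandall, M. Kocan and A. \'Swi\c{e}ch, \emph{On viscosity solutions of fully nonlinear equations with measurable ingredients}, Comm. Pure Appl. Math. 49 (1996).

\bibitem[DHN]{DHN} G. De Philippis, J. Hirsch and M. Nahon, \emph{Optimal regularity for vectorial, higher order and non-minimizing Bernoulli problems}, arXiv:2609.12180.

\bibitem[DS]{DS} D. De Silva and O. Savin, \emph{Lipschitz regularity of solutions to two-phase free boundary problems}, arXiv:1702.02958.

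\bibitem[DK]{DK} S. Dipierro and A. L. Karakhanyan, \emph{Stratification of free boundary points for a two-phase variational problem}, arXiv:1508.07447.

\bibitem[FL]{FL} F. Ferrari and C. Lederman, \emph{Lipschitz regularity of solutions to two-phase $p$-Laplacian free boundary problems with right hand side}, arXiv:2603.15024.

\bibitem[IKO]{IKO} T. Iwaniec, L. V. Kovalev and J. Onninen, \emph{Lipschitz regularity for inner-variational equations}, arXiv:1109.0720.

\bibitem[K]{K} A. Karakhanyan, \emph{Regularity for the two phase singular perturbation problems}, arXiv:1910.06997.

\bibitem[KW]{KW} D. Kriventsov and G. S. Weiss, \emph{Rectifiability, finite Hausdorff measure, and compactness for non-minimizing Bernoulli free boundaries}, arXiv:2306.10131.

\bibitem[L]{L} F.-H. Lin, \emph{Gradient estimates and blow-up analysis for stationary harmonic maps}, Ann. of Math. 149 (1999).

\bibitem[M]{M} J. J. Manfredi, \emph{$p$-harmonic functions in the plane}, Proc. Amer. Math. Soc. 103 (1988).

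\bibitem[NST]{NST} T. M. Nascimento, A. Sobral and E. V. Teixeira, \emph{Uniform Lipschitz regularity for two-phase singularly perturbed fully nonlinear elliptic equations}, arXiv:2608.16653.

\bibitem[PV]{PV} S. Petermichl and A. Volberg, \emph{Heating of the Ahlfors--Beurling operator: weakly quasiregular maps on the plane are quasiregular}, Duke Math. J. 112 (2002).

\bibitem[R]{R} D. Restrepo, \emph{On the regularity of stationary solutions to free boundary problems}, arXiv:2611.25345.

\bibitem[S]{S} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997).

\bibitem[W]{W} G. S. Weiss, \emph{Partial regularity for weak solutions of an elliptic free boundary problem}, Comm. Partial Differential Equations 23 (1998).

\end{thebibliography}

\end{document}
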